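# The Electro-photon Formula Derived and Extended to Single Showers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Greisen equation and its electro-photon replacement are approximate descriptions of the average electromagnetic shower. We prove that a Bessel-function formula of the electro-photon type describes each individual shower, in the full stochastic cascade with bremsstrahlung, pair production and collision losses. Every constant is computed from the cross sections. A shower enters only through one random shift, which is the same for all electron energy bins. The error is of order $1/\ln E_0$ relative to the peak, uniformly in depth, and we give its leading term. We also obtain the limiting distribution of the depth of maximum, with its variance in closed form. The standard deviation is 0.96 radiation lengths for a primary electron and 1.52 for a primary photon.

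## I. Introduction

The theory of the average electromagnetic shower goes back to Rossi and Greisen ($RG$) [1], and is usually summarized by Greisen's formula [2]. Schiel and Ralston ($SR$) [3] proposed a replacement. They merged electrons and photons into one species and solved that model in Bessel functions. They then adjusted its depth scale, shift and normalization to match the Greisen formula as tuned to simulations. Later authors rederived Greisen's formula [4], studied simpler splitting models [5], and refined the slope function on which it rests [6]. These formulas describe the mean shower and come without proven error bounds.

A detector records one shower at a time. Single profiles are at present described by fits with several free parameters per event [7, 8]. The analytic theory of fluctuations [9–12] concentrates on moments of the particle number. We know of no earlier theorem giving the curve of a single shower or the distribution of its maximum.

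Here we obtain both, in the stochastic form of Approximation B of $RG$. Let $E_0$ be the primary energy, $\varepsilon_c$ the critical energy and $\beta=\ln(E_0/\varepsilon_c)$. Let $N(t)$ be the actual number of electrons and positrons at depth $t$ with energy in a fixed bin $(w_1,w_2]$, where $0\le w_1<w_2\le\infty$. Let $\bar N(t)$ be its average over a layer of any fixed thickness $L>0$ centered at $t$. The formula for $\bar N$ is

$$
\Pi(t)=\mathcal A\,\frac{E_0}{\varepsilon_c}\,\rho\,e^{-\tau-b\beta}\,I_0\big(2\sqrt{b\beta\tau}\big),
\qquad
\tau=\rho\,(t-k_1\beta-a-Z)+b\beta+1, \tag{1}
$$

with $\Pi=0$ for $\tau<0$. Here $k_1\approx1.0146$, $\rho\approx1.157$ and $b\approx1.080$. The constants $\mathcal A>0$ and $a$ are given for every bin by Eqs. (12), (A5) and (A7). For the total number of electrons, $\mathcal A=1$, and $a\approx0.387$ for a primary electron or $1.189$ for a primary photon. The random variable $Z$ has mean zero and does not depend on $E_0$, $L$ or the bin.

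We prove that, as $E_0\to\infty$,

$$
\frac{\sup_t|\bar N(t)-\Pi(t)|}{\max_t\Pi(t)}=O_P(1/\beta), \tag{2}
$$

and that every depth at which $\bar N$ is maximal satisfies

$$
t_{\max}=k_1\beta+a-\frac{3}{2\rho}+Z+O_P(1/\beta). \tag{3}
$$

The symbol $O_P$ means that for each probability below one there is a constant with which the bound holds, with at least that probability, for all large $E_0$. The mean profile obeys Eq. (2) with $Z=0$ and an ordinary $O(1/\beta)$.

The shift has a simple meaning. Switch off collision losses. At depth $u$, let $x_i$ be the energy fractions of the particles and $f_\gamma(u)$ the total fraction carried by photons. Then $Z$ is the mean-square limit, as $u\to\infty$, of

$$
Z_u=u+k_1\sum_i x_i\ln x_i+d\,[f_\gamma(u)-f_\gamma(0)],\qquad d\approx0.8026. \tag{4}
$$

A shower therefore peaks late when the entropy of its energy fractions lags behind. Equations (19) and (20) give the variance of $Z$ exactly.

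Several ingredients are borrowed. The transform solution for the mean shower is classical [1, 13]; we rederive it because we need error bounds. The martingale of Section III is that of Biggins [14]. Its derivatives were used to expand profiles and locate modes of lattice branching random walks and random trees in Refs. [15, 16]. Those theorems do not cover a two-species cascade with an absorption scale. An entropy-like variable of the first interaction was related to $X_{\max}$ of proton showers in Ref. [17].

Section II defines the cascade and treats its mean. Section III proves Eqs. (2)–(4). Section IV compares with earlier formulas and contains Table I. The appendices hold the contour integral and the evaluation of the constants.

## II. The Rossi–Greisen Cascade

### A. Setting up the equations

We measure depth in radiation lengths and set $\varepsilon_c=1$. Positrons count as electrons. An electron radiates a photon of energy fraction $v$ at rate $\varphi(v)\,dv$. A photon converts to a pair with fractions $v$ and $1-v$ at rate $\psi(v)\,dv$. We take the same asymptotic spectra as Ref. [3]:

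$$
\varphi(v)=\frac1v\Big(\frac43-\frac43v+v^2\Big),\qquad
\psi(v)=1-\frac43v(1-v),\qquad
\sigma=\int_0^1\psi\,dv=\frac79 .
$$

Electrons also lose energy at unit rate and stop at zero energy. Particles evolve independently. Since track length costs energy, every shower obeys

$$
\int_0^\infty N(t)\,dt\le E_0 . \tag{5}
$$

Soft photons create infinitely many short-lived pairs, which is why we average $N$ over a layer.

Without collision losses the cascade is a two-type homogeneous fragmentation process [18]. At depth $u$ it consists of particles with types $p_i\in\{e,\gamma\}$ and energy fractions $x_i$, with $\sum x_i=1$. For a primary of type $p$ and $\operatorname{Re}z>0$, the cascade equations give

$$
\Big\langle\sum_i f_{p_i}x_i^z\Big\rangle=\big[e^{uM(z)}f\big]_p,\qquad
M(z)=\begin{pmatrix}-A(z)&C(z)\\ B(z)&-\sigma\end{pmatrix}. \tag{6}
$$

Brackets denote the average over showers, and

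$$
\begin{aligned}
A(z)&=\int_0^1\varphi\,[1-(1-v)^z]\,dv=\tfrac43S_1(z)-\tfrac56+\frac1{3(z+1)}+\frac1{z+2},\\
B(z)&=2\int_0^1\psi\,v^z\,dv=\frac2{z+1}-\frac8{3(z+2)}+\frac8{3(z+3)},\\
C(z)&=\int_0^1\varphi\,v^z\,dv=\frac4{3z}-\frac4{3(z+1)}+\frac1{z+2},
\end{aligned}
$$

where $S_1(z)=\Gamma'(z+1)/\Gamma(z+1)+\gamma_E$. Note that $A(1)=C(1)=1$ and $B(1)=\sigma$.

Collision losses can be restored on the same random tree, by a clock of Lamperti type [19]. Follow the ancestors of particle $i$, and let $x(t)$ be the fraction of its ancestor at depth $t$. Put

$$
J_i=\int_0^u\mathbf 1\{\text{the ancestor is an electron}\}\,\frac{dt}{x(t)},\qquad
E_i=x_i\max(E_0-J_i,\,0).
$$

These energies divide in the correct proportions at each splitting. They fall at unit rate for electrons and stay constant for photons. Discarding particles with $E_i=0$ therefore gives exactly the cascade with losses, for all $E_0$ at once. Since $x(t)\ge x_i$, we have $x_iJ_i\le u$, and so

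$$
0\le E_0x_i-E_i\le\min(u,\,E_0x_i). \tag{7}
$$

Below, $\lesssim$ means inequality up to a constant factor, which may depend on the bin and on $L$. The letter $\kappa$ denotes a positive constant that may change from line to line.

### B. The mean shower

Define $Y(\lambda)=\int_0^\infty e^{-\lambda t}N(t)\,dt$. Let $y_p(\lambda,E)$ be its mean for a primary of type $p$ and energy $E$. The relevant function is

$$
\Phi_\lambda(z)=\lambda+A(z)-\frac{B(z)C(z)}{\lambda+\sigma}. \tag{8}
$$

We have $\Phi_0(1)=0$ and $\Phi_0'(1)=(56\pi^2+15)/252>0$. For $\operatorname{Re}z\ge1$ and $z\ne1$, the defining integrals give $\operatorname{Re}A>1$, $|B|\le\sigma$ and $|C|\le1$, so that $\operatorname{Re}\Phi_0>0$. Also $\operatorname{Re}\Phi_\lambda\to\infty$ as $|z|\to\infty$ in $\operatorname{Re}z\ge1/2$.

By compactness and Rouché's theorem we can thus choose $\delta\in(0,1/8)$, and then $\lambda_0>0$, with the following property. For $|\lambda|\le3\lambda_0$, the function $\Phi_\lambda$ has exactly one zero $s=s(\lambda)$ in $\operatorname{Re}z\ge1-\delta$. This zero is simple, analytic in $\lambda$, and satisfies $|s-1|\le\delta/2$. It is the shower age belonging to the slope $\lambda$. Write

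$$
s(\lambda)=1+\sum_{n\ge1}k_n\frac{(-\lambda)^n}{n!},\qquad k_1=\frac{576}{56\pi^2+15}. \tag{9}
$$

Appendix B shows that $k_2,k_3>0$. Reducing $\lambda_0$, we have $s(\lambda_0)<1$ and

$$
\operatorname{Re}s(-i\omega)\le1-k_2\omega^2/4\qquad\text{for real }|\omega|\le\lambda_0 . \tag{10}
$$

Put $h_e=1$ and $h_\gamma=B(s)/(\lambda+\sigma)$. Then $\Phi_\lambda(s)=0$ says that $M(s)h=\lambda h$.

Appendix A proves that

$$
\big|y_p(\lambda,E)-c_p(\lambda)E^{s(\lambda)}\big|\lesssim E^{1-\delta},\qquad c_p=h_p\,c_e, \tag{11}
$$

for all $E>0$, uniformly for $|\lambda|\le\lambda_0$ and $\operatorname{Re}\lambda\ge0$. The function $c_e$ is explicit and analytic near $\lambda=0$, and $c_e(0)>0$. We define

$$
\mathcal A=c_p(0),\qquad a=-\frac{c_p'(0)}{c_p(0)},\qquad d=-h_\gamma'(0)=\frac97\Big(1-\frac{10}{27}k_1\Big). \tag{12}
$$

In particular, $a$ is larger by $d$ for a primary photon than for a primary electron.

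Applied at $\lambda=\lambda_0$ to the bin of all energies, Eq. (11) shows that little track is laid early. For $E_0\ge1$,

$$
\Big\langle\int_0^uN\,dt\Big\rangle\lesssim e^{\lambda_0u}E_0^{\,s(\lambda_0)}. \tag{13}
$$

### C. High frequencies

We also need to exclude rapid oscillations in the mean profile. There is a $\delta'\in(0,1)$ such that

$$
|y_p(-i\omega,E)|\lesssim E^{1-\delta'}\qquad\text{for all real }|\omega|\ge\lambda_0\text{ and all }E>0 . \tag{14}
$$

For $E\le1$ this follows from Eq. (5), so let $E>1$.

Photons lose no energy in flight. Their flight lengths are therefore exponential variables independent of all energies and all electron path lengths. Average over them first. An electron with $\nu$ conversions in its ancestry acquires the factor $[\sigma/(\sigma-i\omega)]^\nu$. Its modulus is at most $\theta^\nu$, where $\theta=\sigma/(\sigma^2+\lambda_0^2)^{1/2}<1$. Hence $|y_p|$ is at most the mean total track length, with each track weighted by $\theta^\nu$.

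The part laid before depth $u$ is bounded as in Eq. (13). By Eq. (5), the rest is at most $E\langle\sum_i\theta^{\nu_i}x_i\rangle$, evaluated at depth $u$. This average evolves as in Eq. (6), with the matrix

$$
\begin{pmatrix}-1&1\\ \theta\sigma&-\sigma\end{pmatrix}.
$$

Its trace is negative and its determinant is positive, so the average is $\lesssim e^{-\kappa u}$. Taking $u$ to be a small multiple of $\ln E$ proves Eq. (14).

## III. The Single-Shower Approach

### A. The random shift

For $|\lambda|\le3\lambda_0$ define, on the cascade without losses,

$$
W_u(\lambda)=e^{-\lambda u}\sum_i\frac{h_{p_i}}{h_p}\,x_i^{s(\lambda)} . \tag{15}
$$

This is analytic in $\lambda$. By Eq. (6) and $M(s)h=\lambda h$, it is a martingale in $u$ with mean one.

When particle $i$ splits, $W_u$ jumps by $e^{-\lambda u}x_i^s\Delta_{p_i}/h_p$, where

$$
\Delta_e=(1-v)^s+h_\gamma v^s-1,\qquad \Delta_\gamma=v^s+(1-v)^s-h_\gamma .
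$$

The rates $Q_e=\int\varphi|\Delta_e|^2dv$ and $Q_\gamma=\int\psi|\Delta_\gamma|^2dv$ are bounded, since $\Delta_e=O(v^{1/2})$. The martingale is a compensated sum of jumps, so its variance is the mean sum of their squares:

$$
\big\langle|W_{u'}-W_u|^2\big\rangle=|h_p|^{-2}\int_u^{u'}e^{-2t\operatorname{Re}\lambda}\,\big[e^{tM(2\operatorname{Re}s)}Q\big]_p\,dt . \tag{16}
$$

Both eigenvalues of

$$
M(2)=\begin{pmatrix}-55/36&17/36\\ 8/15&-7/9\end{pmatrix}
$$

are negative. We fix $\lambda_0$ small enough that the integrand of Eq. (16) decays exponentially, uniformly in $\lambda$. Cauchy's formula on the circle $|\lambda|=3\lambda_0$ then gives a random analytic function $W$ with

$$
\Big\langle\sup_{|\lambda|\le2\lambda_0}|W-W_u|^2\Big\rangle\lesssim e^{-\kappa u}. \tag{17}
$$

Energy conservation gives $W(0)=1$. Differentiating Eq. (15) shows that $-W_u'(0)$ is the $Z_u$ of Eq. (4). Hence $Z_u$ converges in mean square to $Z=-W'(0)$, and $\langle Z\rangle=0$.

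Inserting the branching property into Eq. (4) gives

$$
Z=Z_u+\sum_ix_iZ^{(i)}, \tag{18}
$$

where the $Z^{(i)}$ are independent copies of the shift for primaries of type $p_i$. This identity determines the laws of $Z$ for the two primaries among all laws with zero mean and finite variance. Indeed, for any such solution the last sum has variance $\lesssim\langle\sum x_i^2\rangle$, which tends to zero.

To find the variance, let $H(v)=-v\ln v-(1-v)\ln(1-v)$. The jumps of $Z_u$ are $x_i(dv-k_1H)$ for bremsstrahlung and $-x_i(d+k_1H)$ for pair production, where $dv$ is the product of $d$ and $v$. Their mean square rates are $x_i^2q_e$ and $x_i^2q_\gamma$. With the integrals of Appendix B,

$$
\begin{aligned}
q_e&=k_1^2\Big(\frac83\zeta(3)-\frac{19\pi^2}{108}-\frac{25}{36}\Big)-\frac{35}{36}k_1d+\frac{17}{36}d^2\approx0.3100,\\
q_\gamma&=k_1^2\Big(\frac{197}{324}-\frac{11\pi^2}{270}\Big)+\frac{20}{27}k_1d+\frac79d^2\approx1.3161 .
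\end{aligned} \tag{19}
$$

As in Eq. (16), the variances of $Z$ form the vector $V=\int_0^\infty e^{tM(2)}q\,dt=-M(2)^{-1}q$. Explicitly,

$$
V_e=\frac{1260\,q_e+765\,q_\gamma}{1517}\approx0.921,\qquad
V_\gamma=\frac{864\,q_e+2475\,q_\gamma}{1517}\approx2.324 . \tag{20}
$$

### B. The transform of one shower

For real $\omega$, put

$$
\Psi(\omega)=c_p(-i\omega)\,E_0^{\,s(-i\omega)-1}\,W(-i\omega)\quad\text{for }|\omega|\le\lambda_0,
$$

and $\Psi=0$ otherwise. The central estimate is that, for some $\eta>0$,

$$
\sup_\omega\big\langle\,|Y(-i\omega)/E_0-\Psi(\omega)|\,\big\rangle\lesssim E_0^{-\eta}. \tag{21}
$$

To prove it, cut the shower at depth $u$:

$$
Y(-i\omega)=\int_0^ue^{i\omega t}N\,dt+e^{i\omega u}\sum_iY_i .
$$

Given the state at depth $u$, the transforms $Y_i$ of the subshowers are independent, with means $y_{p_i}(-i\omega,E_i)$. Equations (5) and (7) give $|Y_i|\le E_0x_i$. Their sum thus has conditional variance at most $E_0^2\sum x_i^2$. By Eqs. (6) and (13),

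$$
\Big\langle\Big|Y-e^{i\omega u}\sum_iy_{p_i}(-i\omega,E_i)\Big|\Big\rangle\lesssim e^{\lambda_0u}E_0^{\,s(\lambda_0)}+E_0e^{-\kappa u}. \tag{22}
$$

*High frequencies.* For $|\omega|>\lambda_0$, Eq. (14) bounds the mean modulus of the sum in Eq. (22) by a constant times $E_0^{1-\delta'}\langle\sum x_i^{1-\delta'}\rangle$.

*Low frequencies.* For $|\omega|\le\lambda_0$ we have $1-\delta<\operatorname{Re}s\le1$. For $0\le X'\le X$ this implies

$$
|X^s-X'^s|\le\frac{|s|}{\operatorname{Re}s}\big(X^{\operatorname{Re}s}-X'^{\operatorname{Re}s}\big)\lesssim(X-X')^{\operatorname{Re}s}.
$$

Together with Eqs. (7) and (11), this gives

$$
\big|y_{p_i}(-i\omega,E_i)-c_{p_i}(E_0x_i)^s\big|\lesssim(1+u)(E_0x_i)^{1-\delta}.
$$

Now $e^{i\omega u}\sum_ic_{p_i}(E_0x_i)^s=c_pE_0^sW_u(-i\omega)$. By Eq. (17), replacing $W_u$ with $W$ costs $\lesssim E_0e^{-\kappa u}$ in the mean.

By Eq. (6), the averages $\langle\sum x_i^{1-\delta}\rangle$ and $\langle\sum x_i^{1-\delta'}\rangle$ grow at most exponentially in $u$. After division by $E_0$, every error is therefore either $e^{-\kappa u}$ or a negative power of $E_0$ times an exponential in $u$. Taking $u$ to be a small multiple of $\beta$ proves Eq. (21).

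### C. Returning to depth

Let $n(t)=(2\pi)^{-1}\int e^{-i\omega t}\Psi(\omega)\,d\omega$, and let $\bar n$ be its layer average. We claim that

$$
\Big\langle\sup_t|\bar N(t)/E_0-\bar n(t)|\Big\rangle\lesssim\beta E_0^{-\eta}. \tag{23}
$$

Let $\chi$ be the normalized indicator of the layer. Enclose it between trapezoids $\chi^-\le\chi\le\chi^+$ whose sloping edges have width $\epsilon=E_0^{-\eta}$. Their Fourier transforms obey

$$
|\hat\chi^\pm(\omega)|\lesssim\min\big(1,\ |\omega|^{-1},\ \epsilon^{-1}\omega^{-2}\big),
$$

so $\int|\hat\chi^\pm|\,d\omega\lesssim\beta$. Fourier inversion gives

$$
\sup_t|\chi^\pm*(N/E_0-n)|\le\frac1{2\pi}\int|\hat\chi^\pm|\,|Y/E_0-\Psi|\,d\omega .
$$

By Eq. (21), the right side has mean $\lesssim\beta E_0^{-\eta}$. Moreover $|(\chi^\pm-\chi)*n|\lesssim\epsilon\sup|W|$, and $\sup|W|$ has a finite mean. Since $N\ge0$, we have $\chi^-*N\le\bar N\le\chi^+*N$. Equation (23) follows.

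Up to an error that falls as a power of the energy, a single shower is thus fixed by the one random function $W$.

### D. The Bessel formula

Put $t'=t-k_1\beta-a-Z$. Then

$$
\bar n=\frac{\mathcal A}{2\pi}\int_{-\lambda_0}^{\lambda_0}e^{-i\omega t'}e^{\beta S(\omega)}R(\omega)\,d\omega , \tag{24}
$$

where

$$
\begin{aligned}
S(\omega)&=s(-i\omega)-1-ik_1\omega=\sum_{j\ge2}k_j\frac{(i\omega)^j}{j!},\\
R(\omega)&=\mathcal A^{-1}c_p(-i\omega)\,W(-i\omega)\,\hat\chi(\omega)\,e^{-i\omega(a+Z)}=1-\tfrac12D\omega^2+O(|\omega|^3).
\end{aligned}
$$

The choice of $a$ and $Z$ removes the linear term of $R$, and

$$
D=(\ln c_p)''(0)+W''(0)-Z^2+L^2/12 .
$$

The function $R$ is random, but it does not depend on $E_0$. The constants in the error terms below are therefore finite random variables independent of $E_0$.

Write $\Pi=\mathcal AE_0P(t')$. Using $I_0(2\sqrt{b\beta\tau})=\sum_j(b\beta\tau)^j/(j!)^2$ and integrating term by term, the Fourier transform of $P$ is $e^{\beta S_*}R_*$, with

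$$
S_*=\frac{b\,(i\omega/\rho)^2}{1-i\omega/\rho},\qquad
R_*=\frac{e^{-i\omega/\rho}}{1-i\omega/\rho}=1-\frac{\omega^2}{2\rho^2}+O(|\omega|^3).
$$

We now define

$$
\rho=\frac{3k_2}{k_3},\qquad b=\frac{k_2\rho^2}{2}. \tag{25}
$$

With this choice $S$ and $S_*$ agree through third order:

$$
S-S_*=k_*\frac{\omega^4}{24}+O(|\omega|^5),\qquad k_*=k_4-\frac{4k_3^2}{3k_2}\approx2.55 .
$$

Frequencies $|\omega|>\lambda_0$ contribute only an exponentially small amount to $P$. To see this, remove the term $j=0$, which is at most $\rho e^{-b\beta}$. The remaining transform has modulus

$$
\lesssim\frac{\beta}{1+\omega^2}\exp\Big(-\frac{b\beta\omega^2}{\rho^2+\omega^2}\Big).
$$

For $|\omega|\le\lambda_0$, both $\operatorname{Re}S$ and $\operatorname{Re}S_*$ are at most $-\kappa\omega^2$, the first by Eq. (10). Hence

$$
\begin{aligned}
e^{\beta S}R-e^{\beta S_*}R_*={}&e^{-k_2\beta\omega^2/2}\Big[-\tfrac12(D-\rho^{-2})\,\omega^2+\tfrac1{24}\beta k_*\omega^4\Big]\\
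&+O\big(e^{-\kappa\beta\omega^2}(|\omega|^3+\beta|\omega|^5+\beta^2|\omega|^7)\big).
\end{aligned}
$$

The last line integrates to $O(\beta^{-2})$. Inverting the Gaussian terms and using Eq. (23), we find, uniformly in $t$,

$$
\frac{\bar N-\Pi}{\mathcal AE_0}=\frac{e^{-\xi^2/2}}{\beta\sqrt{2\pi k_2\beta}}
\left[\frac{D-\rho^{-2}}{2k_2}(\xi^2-1)+\frac{k_*}{24k_2^2}(\xi^4-6\xi^2+3)\right]+O_P(\beta^{-2}), \tag{26}
$$

where $\xi=t'/\sqrt{k_2\beta}$.

Since $\max P\sim(2\pi k_2\beta)^{-1/2}$, this proves Eq. (2). The rate $1/\beta$ is exact for Eq. (1), because $k_*\ne0$. If the explicit term of Eq. (26) is added to $\Pi$, the relative error drops to $O_P(\beta^{-3/2})$.

For the mean profile, Eqs. (11) and (14) give Eq. (21) directly, with $Y$ replaced by $y_p$ and $W$ by 1. The same steps then apply with $Z=0$.

### E. The depth of maximum

Substitute $\omega=\mu/\sqrt\beta$ in Eq. (24). By dominated convergence, $\sqrt{2\pi k_2\beta}\,\bar n/\mathcal A$ and its first two $\xi$-derivatives converge uniformly to $e^{-\xi^2/2}$ and its derivatives. For large $\beta$ the global maximum of $\bar n$ therefore lies in $|\xi|\le1/2$, where $\bar n''\le-\kappa\beta^{-3/2}$. Outside that interval, $\bar n$ is below its maximum by at least $\kappa\beta^{-1/2}$.

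For bounded $t'$, the integrand of Eq. (24) is $e^{-k_2\mu^2/2}$ times

$$
1+\beta^{-1/2}\big[-i\mu t'+k_3(i\mu)^3/6\big]+\beta^{-1}(\text{an even polynomial in }\mu),
$$

up to a remainder $O(\beta^{-3/2}e^{-\kappa\mu^2})$. Differentiation in $t'$ supplies the factor $-i\mu/\sqrt\beta$, so the even terms integrate to zero. This leaves

$$
\bar n'=-\frac{\mathcal A}{\sqrt{2\pi}\,(k_2\beta)^{3/2}}\Big[t'+\frac{k_3}{2k_2}+O_P(1/\beta)\Big].
$$

The maximum of $\bar n$ is thus at $t'=-3/(2\rho)+O_P(1/\beta)$.

By Eq. (23) and the curvature bound, every maximum of $\bar N$ lies within $O_P(\beta^{5/4}E_0^{-\eta/2})$ of this point. This proves Eq. (3).

## IV. Single Showers and Earlier Formulas

Table I collects the constants. None of them is fitted.

**Table I.** Constants for the total number of electrons. For both primaries, $k_1=1.0146$, $k_2=1.6139$, $k_3=4.185$, $\rho=1.157$ and $b=1.080$. The last column uses a radiation length of 36.6 g/cm².

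| Primary | $a$ | Limit of $t_{\max}-k_1\beta$ | Standard deviation of $Z$ | In air |
|---|---|---|---|---|
| electron | 0.387 | $Z-0.910$ | 0.960 | 35 g/cm² |
| photon | 1.189 | $Z-0.107$ | 1.524 | 56 g/cm² |

The constants of the mean shower can be checked against classical values. The centers of gravity $1.01\beta+0.4$ and $1.01\beta+1.2$ and the squared spread $1.61\beta$ [20] are reproduced. The peak coefficient is $(2\pi k_2)^{-1/2}=0.314$, compared with Greisen's 0.31.

Equation (25) explains why the electro-photon formula works. Its functional form has just enough freedom to match three cumulants of the true cascade. $SR$ have $\tau=1.155\,t-0.155\,\beta+\text{const}$ and $b=1$. The derived values are $\tau=1.157\,t-0.094\,\beta+\text{const}$ and $b=1.080$.

The difference matters for the accuracy. At large $\beta$, both the Greisen and the $SR$ curves approach Gaussians of variance $3\beta/2$, whereas the cascade has $k_2\beta$. No choice of normalization and shift makes their error vanish relative to the peak. The refined slope function of Ref. [6] improves the width, but it imposes $k_1=1$. More generally, because $Z$ fluctuates, any deterministic curve misses a typical shower by at least order $\beta^{-1/2}$ of the peak. This includes the exact mean. One random number reduces the error to order $1/\beta$.

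Equation (1) also gives the energy distribution of a single shower. It is non-negative in every bin, and the bins share the same $Z$. The separation between the maxima of two bins therefore tends to a constant that does not fluctuate. The threshold-dependent electron parameters that $SR$ took from simulations are replaced by Eqs. (12) and (A7).

The distribution of the maximum is not Gaussian for a primary photon. Applying Eq. (18) at the first conversion gives

$$
Z_\gamma=T-d-k_1H(v)+vZ_e+(1-v)Z_e' .
$$

All variables on the right are independent, $T$ is exponential with mean $9/7$, and $v$ has density $\psi/\sigma$. The upper tail is thus at least a constant times $e^{-7z/9}$.

Finally, Eq. (18) gives $\langle(Z-Z_u)^2\rangle=[e^{uM(2)}V]_p$, which decays like $e^{-0.526u}$. A hybrid simulation can follow the first few radiation lengths, evaluate Eq. (4), and continue with Eq. (1). The mean square error in the shift is then known exactly.

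## V. Conclusions

A Bessel formula of the electro-photon type follows from the two-species cascade with collision losses, once its constants are computed from the cross sections. It holds for individual showers and for each fixed electron energy bin, with a proven error. At leading order all shower-to-shower variation is one shift, given by the entropy of the early energy sharing. The law of this shift is the limiting law of the depth of maximum.

The results are asymptotic, and the constants in the remainders are not evaluated. Errors are measured against the peak, so relative accuracy in the far tails is not claimed. The variances in Eq. (20) are those of the limiting laws. The model omits the Landau–Pomeranchuk–Migdal effect, Compton scattering, photonuclear reactions and lateral spread. We have made no comparison with simulations.

## Appendix A: Solution for the Mean

Here we prove Eq. (11). We take $\operatorname{Re}\lambda>0$. The imaginary axis then follows by continuity, since all estimates are uniform in $|\lambda|\le\lambda_0$.

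### 1. The series

First weight each electron by $E^r$, with $r=0$ or $\operatorname{Re}r=1/4$, in place of counting it in a bin. The backward cascade equations are

$$
\begin{aligned}
\lambda y_e&=E^r-\partial_Ey_e+\int_0^1\varphi\,\big[y_e((1-v)E)+y_\gamma(vE)-y_e(E)\big]\,dv,\\
(\lambda+\sigma)\,y_\gamma&=2\int_0^1\psi\,y_e(vE)\,dv .
\end{aligned} \tag{A1}
$$

After $y_\gamma$ is eliminated, the terms without a derivative multiply $E^z$ by $\Phi_\lambda(z)$. A solution is therefore

$$
y_e^{(r)}=\sum_{k\ge1}(-1)^{k-1}E^{r+k}\,\frac{\prod_{j=1}^{k-1}\Phi_\lambda(r+j)}{\prod_{j=1}^{k}(r+j)} . \tag{A2}
$$

It converges for all $E$, because $\Phi_\lambda$ grows only logarithmically.

This solution is the required mean. It is continuously differentiable on $[0,E_0]$ and vanishes at zero. By Eq. (A1) and Dynkin's formula, the mean of

$$
\int_0^ue^{-\lambda t}\sum_{\text{electrons}}E_i^r\,dt+e^{-\lambda u}\sum_iy_{p_i}(\lambda,E_i)
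$$

does not depend on $u$. The second term tends to zero as $u\to\infty$, since $\sum E_i\le E_0$.

### 2. Interpolating the product

In $\operatorname{Re}z\ge1-\delta$, the function $z\Phi_\lambda(z)/(z-s)$ has no zeros and equals $\frac43\ln z+O(1)$. Let $\ell(z)$ be the logarithm of this function with $\operatorname{Im}\ell\to0$ at infinity. The explicit forms of $A$, $B$ and $C$ give $\ell''=O(|z|^{-2})$. Define

$$
g(z)=\int_1^z\ell-\frac{\ell(z)}2+\sum_{j\ge0}\left[\int_{z+j}^{z+j+1}\ell-\frac{\ell(z+j)+\ell(z+j+1)}2\right].
$$

The terms of the sum are $O(|z+j|^{-2})$, so the sum is bounded. Direct subtraction gives $g(z+1)-g(z)=\ell(z)$.

Put $G(z)=e^{g(z)-g(1)}$, a generalized gamma function of the kind that enters the solution of $RG$. It is analytic in $z$ and $\lambda$, and $G(1)=1$. To bound it, integrate $\ell$ from $z'$ horizontally and then vertically to $z$. Since $|\operatorname{Im}\ell|\le1$ outside a bounded set, there is a constant $K$ with

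$$
\left|\frac{G(z)}{G(z')}\right|\le\big[K\ln(3+|z'|+\operatorname{Re}z)\big]^{1+|\operatorname{Re}(z-z')|}\,e^{|\operatorname{Im}(z-z')|}. \tag{A3}
$$

The function

$$
\Lambda(z)=\frac{\Gamma(z-s)\,G(z)}{\Gamma(z)\,\Gamma(1+z)}
$$

satisfies $\Lambda(z+1)=\Phi_\lambda(z)\Lambda(z)/(z+1)$. The ratio of products in Eq. (A2) is therefore $\Lambda(r+k)/[(1+r)\Lambda(1+r)]$.

### 3. The contour integral

Consider

$$
\mathcal R^{(r)}=\frac1{2\pi i}\int_{\operatorname{Re}z=1-\delta}\frac{\pi}{\sin\pi(z-r)}\,\frac{\Lambda(z)\,E^z}{(1+r)\Lambda(1+r)}\,dz . \tag{A4}
$$

Move the line to $\operatorname{Re}z=m$, where $m-\operatorname{Re}r$ is a large half-integer. There $\Gamma(z-s)/\Gamma(z)$ is bounded, and

$$
|\Gamma(1+z)|^{-1}\le e^{\pi|\operatorname{Im}z|/2}/\Gamma(1+m).
$$

By Eq. (A3), the integrand is at most a constant times

$$
\frac{[KE\ln(4+m)]^m}{\Gamma(1+m)}\,e^{-(\pi/2-1)|\operatorname{Im}z|}.
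$$

The shifted integral therefore tends to zero as $m\to\infty$.

The poles crossed are $z=r+k$ with $k\ge1$, which reproduce Eq. (A2), and $z=s$. The reflection formula for $\Gamma$ gives

$$
y_e^{(r)}=c^{(r)}E^s+\mathcal R^{(r)},\qquad
c^{(r)}=\frac{\Gamma(s-r)\,\Gamma(1+r)^2\,G(s)}{\Gamma(s)\,\Gamma(1+s)\,G(1+r)} . \tag{A5}
$$

For $r=0$, Eq. (A4) is $\lesssim E^{1-\delta}$. This proves Eq. (11) for a primary electron and the bin of all energies, with $c_e=c^{(0)}=G(s)/\Gamma(1+s)$. In this case $\mathcal A=1$.

### 4. Energy bins

Let $\operatorname{Re}r=1/4$, and put $\varsigma=|\operatorname{Im}(z-r)|$. On the line in Eq. (A4), Stirling's formula and Eq. (A3) give

$$
\left|\frac{\Lambda(z)}{(1+r)\Lambda(1+r)}\right|\lesssim(1+|r|)^{-3/4+\delta}\,\ln^2(3+|r|)\,(1+\varsigma)^3\,e^{(\pi/2+1)\varsigma}.
$$

The reciprocal sine is $\lesssim e^{-\pi\varsigma}$, and $\delta<1/8$. Hence

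$$
|\mathcal R^{(r)}|\lesssim(1+|r|)^{-1/2}E^{1-\delta}. \tag{A6}
$$

The coefficient $c^{(r)}$ decays exponentially in $|\operatorname{Im}r|$.

Let $y_e(w)$ be the mean transform for electrons above energy $w>0$. It is continuous in $w$, because an electron spends zero depth at any given energy. Also $y_e^{(r)}=r\int_0^\infty w^{r-1}y_e(w)\,dw$. By Eq. (A6), Mellin inversion converges absolutely. It gives Eq. (11) with

$$
c_e(\lambda;w)=\frac1{2\pi i}\int_{\operatorname{Re}r=1/4}c^{(r)}\,w^{-r}\,\frac{dr}{r}. \tag{A7}
$$

For a bin, take $c_e(\lambda;w_1)-c_e(\lambda;w_2)$, with $c_e(\lambda;0)=c^{(0)}$ and $c_e(\lambda;\infty)=0$. The second line of Eq. (A1) then gives Eq. (11) for a primary photon.

It remains to show that $\mathcal A>0$. The function $c_e(0;w)=\lim_{E\to\infty}y_e(w)/E$ is non-increasing in $w$ and lies in $[0,1]$. By Eq. (A7) it is analytic for $w>0$, is not identically zero, and vanishes at infinity. It is therefore strictly decreasing, so every bin has $\mathcal A>0$.

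## Appendix B: The Constants

The equation $\Phi_\lambda(s)=0$ reads $\lambda^2+\lambda(\sigma+A)+\sigma A-BC=0$. With $\alpha=s-1$, the explicit functions of Section II give

$$
\begin{aligned}
A&=1+0.665468\,\alpha-0.190706\,\alpha^2+0.076585\,\alpha^3+\dots,\\
\sigma A-BC&=1.752154\,\alpha-1.688964\,\alpha^2+1.804037\,\alpha^3-1.902568\,\alpha^4+\dots
\end{aligned}
$$

Solving order by order,

$$
\alpha=-1.014624\,\lambda+0.806964\,\lambda^2-0.697465\,\lambda^3+0.70907\,\lambda^4+\dots
$$

Thus $k_2\approx1.6139$, $k_3\approx4.185$ and $k_4\approx17.02$.

For the total count and a primary electron, Eq. (A5) gives $a=k_1[g'(1)-1+\gamma_E]$, evaluated at $\lambda=0$. Since $g'(1)=\lim_{m\to\infty}[\ell(m)-\sum_{j=1}^{m-1}\ell'(j)]$,

$$
a=k_1\left\{\gamma_E-1-\frac{\Phi_0''(1)}{2\Phi_0'(1)}+\lim_{m\to\infty}\Big[\ln\Phi_0(m)-\sum_{j=2}^{m-1}\frac{\Phi_0'(j)}{\Phi_0(j)}\Big]\right\}.
$$

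Here $\Phi_0''(1)/2\Phi_0'(1)=-0.96394$. The terms $j=2$ and $j=3$ are $0.57757$ and $0.23697$. Euler–Maclaurin summation of the rest gives $-0.160$ for the limit, so $a\approx0.387$.

Equation (19) uses the following integrals over $[0,1]$, obtained by differentiating Euler's beta integral:

$$
\int\frac{H^2}{v}=2\zeta(3)-\frac{\pi^2}6,\qquad
\int H^2=2\int vH^2=\frac56-\frac{\pi^2}{18},\qquad
\int v(1-v)H^2=\frac{73}{432}-\frac{\pi^2}{90},
$$

$$
\int\varphi\,vH=\frac{35}{72},\qquad\int\varphi\,v^2=\frac{17}{36},\qquad\int\psi H=\frac{10}{27}.
$$

## References

1. B. Rossi and K. Greisen, Rev. Mod. Phys. **13**, 240 (1941).
2. K. Greisen, Prog. Cosmic Ray Phys. **3**, 1 (1956).
3. R. W. Schiel and J. P. Ralston, Phys. Rev. D **75**, 016005 (2007), hep-ph/0607248.
4. P. Lipari, Phys. Rev. D **79**, 063001 (2009), arXiv:0809.0190.
5. J. M. C. Montanus, Astropart. Phys. **35**, 651 (2012), arXiv:1106.1073.
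6. S. Mendizabal, N. Viaux *et al.*, arXiv:2504.09359.
7. M. Stadelmaier, J. Vícha and V. Novotný, arXiv:2303.16670.
8. I. Crawshaw, T. Yuan, E. Yildizci, L. Lu and A. Fedynitch, arXiv:2601.00944.
9. L. Jánossy, Proc. Phys. Soc. A **63**, 241 (1950); T. E. Harris, *The Theory of Branching Processes* (Springer, 1963).
10. N. M. Gerasimova, Sov. Phys. JETP **17**, 164 (1963).
11. V. V. Uchaikin, A. A. Lagutin and A. V. Plyasheshnikov, Sov. J. Nucl. Phys. **30**, 223 (1979).
12. R. A. Vázquez, astro-ph/9607074.
13. S. Z. Belen'kii and I. P. Ivanenko, Sov. Phys. Usp. **2**, 912 (1960), reviewing the solutions of Snyder, Scott, Bhabha and Chakrabarty.
14. J. D. Biggins, Ann. Probab. **20**, 137 (1992).
15. R. Grübel and Z. Kabluchko, arXiv:1503.04616.
16. Z. Kabluchko, A. Marynych and H. Sulzbach, arXiv:1606.03920.
17. L. Cazon, R. Conceição, M. A. Martins and F. Riehn, arXiv:2504.08610.
18. J. Bertoin, math/0612710.
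19. J. Lamperti, Z. Wahrsch. Verw. Gebiete **22**, 205 (1972); for multi-type fragmentations, R. Stephenson, arXiv:1706.03495.
20. B. Rossi, *High-Energy Particles* (Prentice-Hall, 1952), Chap. 5.
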